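\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_\nu}
\newcommand{\iO}{\int_\Omega}
\newcommand{\hb}{\widehat\beta}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}

\begin{document}

\begin{center}
{\Large Sliding mode control for Cahn--Hilliard systems\\[1mm]
in arbitrary domains: sharp gain\\[2mm]
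and optimal reaching time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Cahn--Hilliard system with a possibly singular potential and with the feedback $\rho\sign(\phi-\phi^*)$ in the chemical potential. Colli, Gilardi and Marinoschi proved that, for large $\rho$, the order parameter $\phi$ reaches the moving target $\phi^*$ in finite time, provided that the domain is small, the chemical potential satisfies a Dirichlet condition and the viscosity is positive. We remove all three restrictions and allow initial data of finite energy. We also give an explicit threshold for $\rho$, which depends neither on the initial datum nor on the viscosity and which cannot be lowered in the Dirichlet case. Finally, we compute the limit of $\rho T^*$ as $\rho\to\infty$, where $T^*$ is the reaching time. In the viscous case we show that, to leading order, no control bounded by $\rho$ reaches the target sooner.
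\end{abstract}

\section{Introduction}

The subject of this paper is the controlled Cahn--Hilliard system
\begin{align}
&\dt\phi-\Delta\mu=0,\label{I1}\\
&\tau\dt\phi-\Delta\phi+f'(\phi)+\zeta=\mu+g\label{I2}
\end{align}
in $Q:=\Omega\times(0,T)$. The unknowns are the order parameter $\phi$ and the chemical potential~$\mu$, while $g$ is a given source and $\zeta$ is the control. For $\tau=0$ this is the model of phase separation that goes back to \cite{CH}, and for $\tau>0$ it is the viscous model of~\cite{NC}. The potential $f$ is in general nonconvex. The usual examples are
\begin{align}
&f_{reg}(r)=\tfrac14(r^2-1)^2,\quad r\in\R,\label{reg}\\
&f_{log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-c_1r^2,\quad |r|\le1,\label{log}\\
&f_{2obs}(r)=c_2(1-r^2),\quad |r|\le1,\label{obs}
\end{align}
with $c_1>1$ and $c_2>0$, the last two being $+\infty$ for $|r|>1$. We prescribe $\phi(0)=\phi_0$ and, on $\Gamma:=\partial\Omega$, the condition $\dn\phi=0$ together with either $\dn\mu=0$ or a Dirichlet condition for~$\mu$. The first alternative is the standard one and makes the system conserve mass.

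Given a target $\phi^*$, which may depend on time, and a gain $\rho>0$, one closes the loop by
\begin{equation}\label{fb}
\zeta\in\rho\sign(\phi-\phi^*)\quad\text{a.e. in }Q,
\end{equation}
where $\sign$ is the subdifferential of the modulus. A \emph{sliding mode} occurs if $\phi(t)=\phi^*(t)$ from some time $T^*<T$ on.

Let us review what is known. Sliding modes for phase field systems of Caginalp type were obtained in \cite{BCGMR} and, for a conserved system with a feedback in the temperature equation, in~\cite{Colt}. Minimal time problems related to sliding modes are studied in~\cite{Mar}. The feedback \eqref{fb} was inserted in a viscous Cahn--Hilliard equation in \cite{CGMR}, for a tumor growth model with a stationary target. The work closest to ours is that of Colli, Gilardi and Marinoschi \cite{CGM}, who allow moving targets. They prove well-posedness for $\tau>0$ and both boundary conditions. They obtain a sliding mode for $\tau>0$, large $\rho$ and smooth data, but only under the Dirichlet condition and only if $|\Omega|$ is small. The smallness enters, as in \cite{CGMR}, because $\|\mu\|_\infty$ is estimated by a multiple of $\rho|\Omega|^{2/3}$, which has to be dominated by~$\rho$. The Neumann case is explicitly left open. To our knowledge, these restrictions have not been lifted since.

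We prove the existence of a sliding mode in every smooth bounded domain, for both boundary conditions and every $\tau\ge0$. The target only has to be a trajectory of \eqref{I1}--\eqref{I2} for some bounded control, with the right mass in the Neumann case. If $\kappa$ bounds this control, every gain $\rho>\kappa$ works for initial data near the target. Every gain $\rho>\kappa+\sigma$ works for all initial data, where $\sigma$ is the largest drop of~$f'$. We then show that
\begin{equation}\label{Ilim}
\lim_{\rho\to\infty}\rho\,T^*(\rho)=\bigl\|(\tau I+(-\Delta)^{-1})(\phi_0-\phi^*(0))\bigr\|_\infty
\end{equation}
in the Dirichlet case. In the Neumann case the norm is replaced by half the oscillation. For $\tau>0$, the minimal time among all controls bounded by $\rho$ has the same asymptotics.

The existence of the sliding mode follows from an energy estimate in which $\mu$ does not appear, combined with an interpolation inequality. This is the classical energy method for finite time extinction \cite{ADS}. We refer to \cite{CG,BD} for its use with sign-type damping and to \cite{GK} for fourth-order flows. The method gives only $T^*=O(\rho^{-\alpha})$ with $\alpha<1$, and \eqref{Ilim} needs other arguments. For $\tau>0$ we prove a maximum principle for the function $(\tau I+(-\Delta)^{-1})(\phi-\phi^*)$. It uses the positivity of $(I-\tau\Delta)^{-1}$, which was exploited for the viscous diffusion equation in~\cite{NCP}. For $\tau=0$ we compare $\phi$ with the sign fast diffusion flow, on which see~\cite{BF}. The link between extinction times of one-homogeneous gradient flows and dual norms is developed in~\cite{BBCN}.

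The paper is organized as follows. Section~\ref{S2} contains the assumptions and the statements. Well-posedness, including the case $\tau=0$, is discussed in Section~\ref{S3}, and the sliding mode is established in Section~\ref{S4}. Sections~\ref{S5} and~\ref{S6} deal with the reaching time for $\tau>0$ and $\tau=0$, respectively.

\section{Statement of the problem}\label{S2}

Let $\Omega\subset\R^d$, $1\le d\le3$, be open, bounded, connected and smooth. We write $\|\cdot\|_p$ for $L^p$ norms and $\mean v$ for the mean value of $v$ over~$\Omega$, and we set
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad V_0:=H^1_0(\Omega),\quad W:=\{v\in H^2(\Omega):\dn v=0\}.
\]
As in \cite{CGM}, $\cV=V$ stands for the Neumann condition on $\mu$ and $\cV=V_0$ for the Dirichlet one. A nonzero Dirichlet datum is absorbed into $g$ through its harmonic extension. Our assumptions on the structure and the data are
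\begin{align}
&\tau\ge0,\quad f=\hb+\widehat\pi,\quad \hb:\R\to[0,+\infty]\text{ convex and l.s.c.},\quad \hb(0)=0,\label{H1}\\
&\beta:=\partial\hb,\quad \widehat\pi\in C^1(\R),\quad \pi:=\widehat\pi{}'\text{ Lipschitz continuous with constant }L,\label{H2}\\
&g\in L^2(0,T;H),\quad\text{and } g\in H^1(0,T;H)\text{ if }\tau=0,\label{H3}\\
&\phi_0\in V,\quad\hb(\phi_0)\in L^1(\Omega),\quad\text{and } m_0:=\mean\phi_0\in\operatorname{int}D(\beta)\text{ if }\cV=V.\label{H4}
\end{align}
We denote by $\beta^\circ$ the minimal section of~$\beta$.

\step{Trajectories and targets}
A \emph{trajectory with control} $\zeta\in L^\infty(Q)$ is a triple $(\phi,\mu,\xi)$ such that
\begin{align}
&\phi\in H^1(0,T;\cV^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\quad\tau\dt\phi\in L^2(Q),\label{P0}\\
&\mu\in L^2(0,T;\cV),\quad \xi\in L^2(Q),\quad\xi\in\beta(\phi)\text{ a.e. in }Q,\\
&\langle\dt\phi,v\rangle+\iO\nabla\mu\cdot\nabla v=0\quad\text{a.e. in $(0,T)$, for every }v\in\cV,\\
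&\tau\dt\phi-\Delta\phi+\xi+\pi(\phi)+\zeta=\mu+g\quad\text{a.e. in }Q.\label{P2}
\end{align}
We also call $\phi$ itself a trajectory. It belongs to $C^0([0,T];H)$, and to $C^0([0,T];V)$ if $\tau>0$. The \emph{closed-loop problem} consists of \eqref{P0}--\eqref{P2}, \eqref{fb} and $\phi(0)=\phi_0$. On the target we assume that
\begin{equation}\label{H5}
\begin{gathered}
\phi^*\in H^1(0,T;H),\quad (\phi^*,\mu^*,\xi^*)\text{ is a trajectory with control }\zeta^*,\quad\|\zeta^*\|_\infty\le\kappa,\\
\text{and }\mean\phi^*(0)=m_0\text{ if }\cV=V.
\end{gathered}
\end{equation}

\begin{remark}\label{nec}
If a closed-loop solution equals $\phi^*$ on a time interval, then $\phi^*$ is a trajectory there with a control bounded by $\rho$, and it has mean $m_0$ if $\cV=V$. So \eqref{H5}, with $\kappa=\rho$, is necessary on the sliding interval, apart from the requirement $\dt\phi^*\in L^2(Q)$ when $\tau=0$. If $g$ and $\phi^*$ do not depend on time, averaging over that interval shows that no sliding mode exists when $\rho$ is smaller than the least admissible~$\kappa$.

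The hypotheses of the sliding theorem of \cite{CGM} include $\cV=V_0$, $\phi^*\in L^2(0,T;W)$ and $g,\phi^*,\dt\phi^*,\Delta\phi^*,\beta^\circ(\phi^*)\in L^\infty(Q)$. They imply \eqref{H5}: take $\xi^*=\beta^\circ(\phi^*)$, let $\mu^*$ be the (bounded) solution of $\Delta\mu^*=\dt\phi^*$ vanishing on $\Gamma$, and read $\zeta^*$ from~\eqref{P2}.
\end{remark}

\step{Further notation}
We put $H_0:=H$ if $\cV=V_0$ and $H_0:=\{v\in H:\mean v=0\}$ if $\cV=V$. Let $\cL$ be the inverse of $-\Delta$ with the boundary condition of~$\mu$. If $\cV=V$, it acts between elements of zero mean. We set
\[
B:=\tau I+\cL,\qquad\|v\|_*^2:=\langle v,\cL v\rangle,\qquad\|v\|_B^2:=\tau\|v\|_H^2+\|v\|_*^2,
\]
\[
[v]:=\|v\|_\infty\ \text{ if }\cV=V_0,\qquad [v]:=\min_{k\in\R}\|v-k\|_\infty\ \text{ if }\cV=V.
\]
The function $[\,\cdot\,]:H\to[0,+\infty]$ is convex and l.s.c., and $\iO vz\le[v]\,\|z\|_1$ for $z\in H_0$. Finally, we define $\chi_0:=\phi_0-\phi^*(0)\in H_0$ and
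\begin{equation}\label{sigma}
\sigma:=\sup\bigl\{(y_1-y_2)^+:\ r_1<r_2,\ y_i\in\beta(r_i)+\pi(r_i)\bigr\}\in[0,+\infty],
\end{equation}
with $\sup\emptyset=0$. Thus $\sigma=0$ for convex $f$, and $\sigma$ is finite for \eqref{reg}--\eqref{obs}. For instance, $\sigma=4/(3\sqrt3)$ for $f_{reg}$ and $\sigma=4c_2$ for $f_{2obs}$.

\medskip
From now on, \eqref{H1}--\eqref{H4} and \eqref{H5} are in force. The first statement is a preliminary one. For $\tau>0$, its existence and uniqueness part is due to~\cite{CGM}.

\begin{theorem}\label{WP}
For every $\rho>0$ the closed-loop problem has a solution, and its component $\phi$ is unique. If $\rho\ge\kappa$ and $\phi(t_0)=\phi^*(t_0)$, then $\phi=\phi^*$ on $[t_0,T]$.
\end{theorem}

We call \emph{reaching time}, and denote by $T^*(\rho)$, the first $t\in[0,T]$ with $\phi(t)=\phi^*(t)$. It is $+\infty$ if there is no such~$t$.

\begin{theorem}\label{SM}
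Let $\alpha:=4/7$ if $\tau>0$ and $\alpha:=8/9$ if $\tau=0$. There are positive constants $r_*$ and $C_*$, depending only on $\Omega$, $\tau$ and $L$, such that the following holds for both boundary conditions.
\begin{itemize}
\item[(i)] If $\rho>\kappa$ and $r_0:=\|\chi_0\|_B/(\rho-\kappa)\le r_*$, then $\phi(t)=\phi^*(t)$ for every $t\in[0,T]$ with $t\ge C_*r_0^\alpha$. In particular, a sliding mode exists for every sufficiently large~$\rho$.
\item[(ii)] If $\rho>\kappa+\sigma$ and $r_0:=\|\chi_0\|_B/(\rho-\kappa-\sigma)$, then $\phi(t)=\phi^*(t)$ for every $t\in[0,T]$ with $t\ge C_*(r_0^\alpha+r_0)$.
\end{itemize}
The threshold in (ii) cannot be lowered, whatever $\Omega$, $\tau$ and $f$ are. Namely, if $\cV=V_0$ and $0\le\kappa<\rho<\kappa+\sigma$, there are constant data $g$, $\phi^*$ and $\phi_0\ne\phi^*$ that satisfy our assumptions and for which $\phi\equiv\phi_0$.
\end{theorem}

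For stationary data, the only possible obstruction above $\kappa$ is a second equilibrium.

\begin{corollary}\label{AUT}
Let $g$ and $(\phi^*,\mu^*,\xi^*,\zeta^*)$ be independent of time, let $\rho>\kappa$, and assume that $f(r)/|r|\to+\infty$ as $|r|\to\infty$. Consider the closed-loop problem on $[0,+\infty)$. Then $\phi$ reaches $\phi^*$ in finite time for every admissible $\phi_0$ if and only if $\phi^*$ is the only stationary solution (with mean $m_0$, if $\cV=V$).
\end{corollary}

The next two results identify the reaching time and show that it is optimal. We put
\[
T_0:=[B\chi_0].
\]
This quantity is finite unless $\tau>0$ and $\chi_0$ is unbounded. It does not depend on $f$, on $g$ or on the motion of the target.

\begin{theorem}\label{RT}
For every $\tau\ge0$ and both boundary conditions,
\[
\lim_{\rho\to\infty}\rho\,T^*(\rho)=T_0 .
\]
If $T_0<+\infty$, then $T^*(\rho)\le T_0/\rho+O(\rho^{-\gamma})$, with $\gamma=3/2$ if $\tau>0$ and $\gamma=64/63$ if $\tau=0$.
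\end{theorem}

\begin{theorem}\label{OPT}
Let $\tau>0$. Let $T_{min}(\rho)$ be the infimum of the times $t$ such that $\phi(t)=\phi^*(t)$ for some trajectory that starts from $\phi_0$ and has a control with $\|\zeta\|_\infty\le\rho$. Then $\rho\,T_{min}(\rho)\to T_0$ as $\rho\to\infty$. In particular, $T^*(\rho)/T_{min}(\rho)\to1$ if $0<T_0<+\infty$.
\end{theorem}

\begin{remark}
Some points remain open. We do not know whether Theorem~\ref{OPT} holds for $\tau=0$. For $\cV=V$ and nonconvex $f$, we do not claim that $\kappa+\sigma$ is the least gain that works for all initial data; for stationary data, Corollary~\ref{AUT} gives an exact criterion. The exponents $\alpha$ and $\gamma$ are not claimed to be optimal. The further regularity of solutions proved in \cite{CGM} for smooth data is neither used nor improved here.
\end{remark}

We end this section with some tools. The letter $c$ denotes positive constants that may change from line to line. Since $V$ is compactly embedded in $H$, Ehrling's lemma gives
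\begin{equation}\label{ehr}
\|v\|_H^2\le\eps\|\nabla v\|_H^2+c_\eps\|v\|_*^2\quad\text{for }v\in V\cap H_0\text{ and }\eps>0.
\end{equation}
For $\theta>0$, let $J_\theta:=(I-\theta\Delta)^{-1}$, with the boundary condition of~$\mu$. This operator is self-adjoint in $H$ and order preserving, and $J_\theta1\le1$, with equality if $\cV=V$. Hence it does not increase the $L^p$ norms or $[\,\cdot\,]$. Since $\hb\ge0=\hb(0)$, Jensen's inequality gives
\begin{equation}\label{jen}
\iO\hb(J_\theta v)\le\iO\hb(v).
\end{equation}
On $H_0$, the operator $J_\theta$ commutes with $\cL$ and $\theta J_\theta=(I-J_\theta)\cL$. An eigenfunction expansion yields, for $v\in H$ and $z\in H_0$,
\begin{equation}\label{spec}
\theta\|\nabla J_\theta v\|_H^2\le\|v\|_H^2,\quad \|J_\theta v-v\|_*^2\le\theta\|v\|_H^2,\quad 0\le\|z\|_*^2-\|J_\theta z\|_*^2\le2\theta\|z\|_H^2.
\end{equation}

\section{Partial uniqueness and existence}\label{S3}

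In this section we prove Theorem~\ref{WP}.

\step{Partial uniqueness}
Take two trajectories $(\phi,\mu,\xi)$ and $(\wt\phi,\wt\mu,\wt\xi)$ with controls $\zeta$ and $\wt\zeta$, such that $\chi:=\phi-\wt\phi$ takes values in~$H_0$. We have $\mu-\wt\mu=-\cL\dt\chi+k$, where $k=0$ if $\cV=V_0$ and $k=\mean(\mu-\wt\mu)\in L^2(0,T)$ if $\cV=V$. Hence
\begin{equation}\label{diff}
B\dt\chi-\Delta\chi+\xi-\wt\xi+\pi(\phi)-\pi(\wt\phi)+\zeta-\wt\zeta=k.
\end{equation}
Testing by $\chi$ removes $k$ and gives
\begin{equation}\label{id}
\frac12\frac d{dt}\|\chi\|_B^2+\|\nabla\chi\|_H^2+\iO\bigl(\xi-\wt\xi+\pi(\phi)-\pi(\wt\phi)\bigr)\chi+\iO(\zeta-\wt\zeta)\chi=0.
\end{equation}
By the monotonicity of $\beta$ and \eqref{ehr}, there is $K=K(\Omega,L)$ such that
\begin{equation}\label{basic}
\frac12\frac d{dt}\|\chi\|_B^2+\frac12\|\nabla\chi\|_H^2+\iO(\zeta-\wt\zeta)\chi\le K\|\chi\|_B^2.
\end{equation}
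The last integral is nonnegative for two closed-loop solutions. It is at least $(\rho-\kappa)\|\chi\|_1$ if $\phi$ is a closed-loop solution and $\wt\phi=\phi^*$. The Gronwall lemma then gives both uniqueness and the last assertion of the theorem.

\step{Existence for $\tau>0$}
We use the following case of the well-posedness theorem in \cite[Sect.~2]{CGM}, together with the remark on $H^2$ regularity made there. \emph{If $\tau>0$, \eqref{H1}--\eqref{H4} hold, $\phi^*\in L^2(Q)$ and $\rho\ge0$, then the closed-loop problem has a solution with $\phi\in H^1(0,T;H)\cap L^2(0,T;W)$.} Taking $\rho=0$ and replacing $g$ by $g-\zeta$, we also get a trajectory for any prescribed control.

For $\tau=0$ we let the viscosity tend to zero. In the next two steps $\tau\in(0,1)$, and $c$ is independent of~$\tau$.

\step{First a priori estimate}
Set $E(t,v):=\frac12\|\nabla v\|_H^2+\iO\bigl(f(v)+\rho|v-\phi^*(t)|-g(t)v\bigr)$. We test \eqref{P2} by $\dt\phi$ and use the chain rule \cite[Lemme~3.3]{Br} to obtain
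\begin{equation}\label{en}
E(t,\phi(t))+\int_0^t\|\dt\phi\|_B^2=E(0,\phi_0)-\int_0^t\!\!\iO(\zeta\,\dt\phi^*+\phi\,\dt g).
\end{equation}
We have $E(t,v)\ge\frac12\|\nabla v\|_H^2-c(1+\|v\|_H^2)$. We apply \eqref{ehr} to $\phi-\phi_0$ and note that
\[
\|\phi(t)-\phi_0\|_*^2\le\eps\int_0^t\|\dt\phi\|_*^2+\frac1\eps\int_0^t\|\phi-\phi_0\|_*^2 .
\]
The Gronwall lemma then bounds $\phi$ in $L^\infty(0,T;V)$ and $\|\dt\phi\|_B$ in $L^2(0,T)$.

\step{Second a priori estimate}
Write \eqref{P2} as $-\Delta\phi+\xi=k+F$, where $F:=g-B\dt\phi-\pi(\phi)-\zeta$, and $k$ is $0$ or $\mean\mu$ according to the boundary condition. The function $F$ is bounded in $L^2(Q)$. If $\cV=V$, we argue as in \cite{MZ}. The monotonicity of $\beta$, used at two points on either side of $m_0$, gives $|\xi|\le c\,\xi(\phi-m_0)+c(1+|\phi|)$. Testing by $\phi-m_0$, we find $\|\xi\|_1\le c(1+\|F\|_H)$, and the same bound follows for $k=\mean(\xi-F)$.

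Next, $-\iO\xi\Delta\phi\ge0$. Indeed, this holds for $\beta^\circ(\phi)$ by Yosida approximation, and $\xi=\beta^\circ(\phi)$ outside countably many level sets of $\phi$, on which $\Delta\phi=0$ a.e. Therefore, in both cases,
\begin{equation}\label{second}
|k|+\|\Delta\phi\|_H+\|\xi\|_H\le c(1+\|F\|_H)\quad\text{a.e. in }(0,T).
\end{equation}

\step{Conclusion}
Along a sequence $\tau\to0$, the quadruple $(\phi,\mu,\xi,\zeta)$ converges weakly or weakly star in the spaces required for a solution, and $\tau\dt\phi\to0$ in $L^2(Q)$. Moreover, $\phi$ converges in $C^0([0,T];H)$ by \cite[Cor.~4]{Si}. The two inclusions pass to the limit by maximal monotonicity, so the limit solves the problem with $\tau=0$.\qed

\section{Existence of a sliding mode}\label{S4}

We now prove Theorem~\ref{SM} and Corollary~\ref{AUT}. Here $\chi:=\phi-\phi^*$.

\step{The energy inequality}
In case (i) we put $\delta:=\rho-\kappa$, and \eqref{basic} gives
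\begin{equation}\label{ei}
\frac12\frac d{dt}\|\chi\|_B^2+\frac12\|\nabla\chi\|_H^2+\delta\|\chi\|_1\le K\|\chi\|_B^2.
\end{equation}
In case (ii), definition \eqref{sigma} shows that $(\xi-\xi^*+\pi(\phi)-\pi(\phi^*))\chi\ge-\sigma|\chi|$. So \eqref{id} gives \eqref{ei} with $\delta:=\rho-\kappa-\sigma$ and $K=0$.

\step{An ordinary differential inequality}
The H\"older and Sobolev inequalities yield
\[
\|v\|_H\le\|v\|_1^{2/5}\|v\|_6^{3/5},\quad \|v\|_*\le c\|v\|_{6/5}\le c\|v\|_1^{4/5}\|v\|_6^{1/5},\quad\|v\|_6\le c(\|\nabla v\|_H+\|v\|_1).
\]
Hence, with $\omega:=3/5$ if $\tau>0$ and $\omega:=1/5$ if $\tau=0$,
\[
\|\chi\|_B\le c\bigl(\|\chi\|_1^{1-\omega}\|\nabla\chi\|_H^\omega+\|\chi\|_1\bigr).
\]
Set $r:=\|\chi\|_B/\delta$ and $X:=\delta^{-2}\bigl(\frac12\|\nabla\chi\|_H^2+\delta\|\chi\|_1\bigr)$. Then $r\le c(X^{1-\omega/2}+X)$. Since $(1-\omega/2)^{-1}=2-\alpha$, we get $X\ge c_0\min\{r^{2-\alpha},r\}$ with $c_0=c_0(\Omega,\tau)>0$. Thus \eqref{ei} implies
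\begin{equation}\label{ode}
r'\le-c_0\min\{r^{1-\alpha},1\}+Kr\quad\text{a.e. in the set }\{r>0\}.
\end{equation}

In case (i), we choose $r_*\in(0,1)$ with $Kr_*^\alpha<c_0/2$. If $r(t_0)\le r_*$, then $r$ decreases after $t_0$ and $(r^\alpha)'\le-\alpha c_0/2$ as long as $r>0$. Taking $C_*:=2/(\alpha c_0)$, we have shown that, for every $t_0$,
\begin{equation}\label{restart}
\|\chi(t_0)\|_B\le r_*(\rho-\kappa)\ \Longrightarrow\ \chi(t)=0\ \text{ for }\ t\ge t_0+C_*\Bigl(\frac{\|\chi(t_0)\|_B}{\rho-\kappa}\Bigr)^{\alpha}.
\end{equation}
This proves (i). In case (ii) we have $K=0$. So $r$ spends at most the time $r_0/c_0$ above $1$, and then at most the time $r_0^\alpha/(\alpha c_0)$ in $(0,1]$. This proves~(ii).

\step{Sharpness of the threshold}
The graph of $\beta$ is parametrized continuously by $s\mapsto(j(s),s-j(s))$, where $j:=(I+\beta)^{-1}$. Put $Y(s):=s-j(s)+\pi(j(s))$. On the connected set $\{s_1\le s_2\}$, the function $Y(s_1)-Y(s_2)$ takes the value $0$ and, since $\rho-\kappa<\sigma$, a value larger than $\rho-\kappa$. So it equals $\rho-\kappa>0$ at some point. There $j(s_1)<j(s_2)$, because otherwise it would equal $s_1-s_2\le0$. Take
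\[
\phi^*:=j(s_1),\qquad\phi_0:=j(s_2),\qquad g:=Y(s_1)+\kappa=Y(s_2)+\rho.
\]
Then \eqref{H5} holds with $\mu^*=0$ and $\zeta^*=\kappa$, and $\phi\equiv\phi_0$ solves the closed-loop problem with $\mu=0$ and $\zeta=\rho$. The proof of Theorem~\ref{SM} is complete.\qed

\step{Stationary data}
A second stationary solution is an admissible initial datum and never reaches $\phi^*$. Conversely, assume that there is none. The functional $E$ does not depend on $t$ and is coercive on $V$, by the growth of~$f$. By \eqref{en}, and by lower semicontinuity if $\tau=0$, we have $E(\phi(t))+\int_0^t\|\dt\phi\|_B^2\le E(\phi_0)$ for every $t$. Hence $\phi$ is bounded in $V$, and there are times $t_n\to\infty$ at which the equations hold and $\|\dt\phi(t_n)\|_B\to0$. Estimate \eqref{second} was derived at fixed time, so it applies at each~$t_n$. Thus a subsequence of $\phi(t_n)$ converges in $H$ to a stationary solution, which must be $\phi^*$. Now \eqref{restart} applies with $t_0=t_n$ for large $n$, and Corollary~\ref{AUT} follows.\qed

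\section{The reaching time in the viscous case}\label{S5}

Throughout this section $\tau>0$ and $J:=J_\tau$. Both the upper bound for $T^*$ and the lower bound for $T_{min}$ come from the following maximum principle.

\begin{lemma}\label{MP}
There are $\eps_0\in(0,1]$ and $C>0$, depending only on $\Omega$, $\tau$ and $L$, with the following property. Let $\phi$ and $\wt\phi$ be two trajectories such that $\chi:=\phi-\wt\phi$ takes values in $H_0$ and, for some $R\in\R$,
\begin{equation}\label{R}
(\wt\zeta-\zeta)\chi\le R|\chi|\quad\text{a.e. in }Q.
\end{equation}
Let $\eps\in(0,\eps_0]$, and let $M$ be a positive function on $[0,t_1)\subset[0,T]$ such that
\begin{equation}\label{M}
M'=\max\Bigl\{R,\frac R{1+\eps}\Bigr\}+\frac C\eps M,\qquad M(0)\ge[B\chi(0)].
\end{equation}
Then $[B\chi(t)]\le(1+\eps)M(t)$ for every $t\in[0,t_1)$.
\end{lemma}

\begin{proof}
With $k$ as in \eqref{diff}, let $\ell$ be a primitive of $-k$. We take $\ell=0$ if $\cV=V_0$. If $\cV=V$, the additive constant in $\ell$ is at our disposal. Put
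\[
z:=B\chi+\ell,\qquad q:=z-\tau\chi=\cL\chi+\ell .
\]
Since $q-\tau\Delta q=z$ and $q$ satisfies the boundary condition of $\mu$, we have $q=Jz$. Since $\chi\in C^0([0,T];L^6(\Omega))$, elliptic regularity gives $q\in C^0([0,T];C^1(\overline\Omega))$. Moreover, $z\in H^1(0,T;H)\cap L^2(0,T;H^2(\Omega))$ and $\tau\Delta\chi=\Delta z+\chi$. So \eqref{diff} becomes
\begin{equation}\label{z}
\dt z-\frac1\tau\Delta z=\frac\chi\tau-\bigl(\pi(\phi)-\pi(\wt\phi)\bigr)-(\xi-\wt\xi)+\wt\zeta-\zeta,\qquad\dn z=\dn q\ \text{ on }\Gamma.
\end{equation}

\step{The barrier}
If $\cV=V$, we take $\eta:=1$ and $\eps_0:=1$. If $\cV=V_0$, the strong maximum principle gives $\|J1\|_\infty<1$, and we choose $\eps_0$ with $(1+\eps_0)\|J1\|_\infty<1$. Let $C_1$ be such that $\|\nabla Jv\|_\infty\le C_1\|v\|_\infty$ for all bounded~$v$. Let $h:=\cL1$, so that $\dn h<0$ on $\Gamma$ by Hopf's lemma. We fix $\lambda$ with $\lambda\min_\Gamma|\dn h|\ge3C_1$ and set $\eta:=1+\eps e^{-\lambda h/\eps}$, so that $\dn\eta\ge3C_1$. In both cases,
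\[
1\le\eta\le1+\eps,\qquad|\Delta\eta|\le C_2/\eps,
\]
with $C_2=C_2(\Omega,\tau)$. We define $C:=C_2/\tau+3C_3$, where $C_3:=(L+1/\tau)/\tau$.

Say that a time $t$ is \emph{good} if $|z(t)|\le M(t)\eta$ a.e. in $\Omega$ when $\cV=V_0$, and if $[z(t)]\le M(t)$ when $\cV=V$. The good times form a closed subset of $[0,t_1)$ that contains~$0$. It suffices to prove that every good time $t_0$ is the left endpoint of an interval of good times.

\step{Strict bounds for $q$}
If $\cV=V_0$, then $\|q(t_0)\|_\infty\le(1+\eps)\|J1\|_\infty M(t_0)<M(t_0)$ and $\|\nabla q(t_0)\|_\infty\le2C_1M(t_0)$. If $\cV=V$, we choose the constant in $\ell$ so that $\|z(t_0)\|_\infty=[z(t_0)]$. Then $z(t_0)$ is not identically equal to $M(t_0)$ or to $-M(t_0)$. The strong maximum principle and Hopf's lemma give $\|q(t_0)\|_\infty<M(t_0)$, and $\dn q=0$. In both cases, by the continuity of $q$, there is $t_2>t_0$ such that on $[t_0,t_2]$
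\begin{equation}\label{q}
|q|<M\ \text{ in }\Omega,\qquad|\dn q|\le M\dn\eta\ \text{ on }\Gamma.
\end{equation}

\step{The comparison argument}
Let $v:=(z-M\eta)^+$, so that $v(t_0)=0$. At the points of $\Omega\times(t_0,t_2)$ where $v>0$, \eqref{q} gives
\[
0<\tau\chi=z-q\le v+3M .
\]
At these points, therefore, $\xi\ge\wt\xi$ by monotonicity and $\wt\zeta-\zeta\le R$ by~\eqref{R}. Also, \eqref{M} implies $M'\eta\ge R+CM/\eps$. We infer from \eqref{z} that, on $\{v>0\}$,
\[
\Bigl(\dt-\frac1\tau\Delta\Bigr)(z-M\eta)\le C_3(v+3M)+R-M'\eta+\frac{C_2}{\tau\eps}M\le C_3v .
\]
Since $\dn(z-M\eta)\le0$ by \eqref{q}, testing by $v$ gives $\frac d{dt}\|v\|_H^2\le2C_3\|v\|_H^2$. Hence $v=0$ on $[t_0,t_2]$. Exchanging the two trajectories gives $-z\le M\eta$ as well, so all times in $[t_0,t_2]$ are good.
\end{proof}

\step{The upper bound}
We may assume that $0<T_0<+\infty$. For the closed-loop solution $\phi$ and $\wt\phi=\phi^*$, condition \eqref{R} holds with $R=-(\rho-\kappa)$. For large $\rho$, take $\eps:=\rho^{-1/2}$ and $M(0):=T_0$. The solution of \eqref{M} vanishes at
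\[
t_1=-\frac\eps C\ln\Bigl(1-\frac{C(1+\eps)T_0}{\eps(\rho-\kappa)}\Bigr)=\frac{T_0}\rho+O(\rho^{-3/2}).
\]
By the lemma and lower semicontinuity, $[B\chi(t_1)]=0$. As $\chi(t_1)\in H_0$, this means $\chi(t_1)=0$. Hence $T^*(\rho)\le t_1$.

\step{The lower bound}
Since $T_{min}\le T^*$, Theorem~\ref{OPT} and the viscous part of Theorem~\ref{RT} will follow once we show that $\liminf\rho\,T_{min}(\rho)\ge T_0$. So let $\rho_n\to\infty$, and let $\phi_n$ be trajectories starting from $\phi_0$, with controls $\|\zeta_n\|_\infty\le\rho_n$. Assume that $\phi_n(t_n)=\phi^*(t_n)$ and $\rho_nt_n\to S<+\infty$. We have to prove that $T_0\le S$.

If $D(\beta)$ is a single point, then $\chi_0=0$. Otherwise, fix an interior point $m$ of $D(\beta)$, with $m=m_0$ if $\cV=V$. For $\lambda\in(0,1)$ we put
\[
\psi:=(1-\lambda)e^{\lambda\Delta}\phi_0+\lambda m,
\]
where $e^{\lambda\Delta}$ is the Neumann heat semigroup. The function $\psi$ is smooth, belongs to $W$ and takes its values in a compact subset of the interior of $D(\beta)$. Moreover, $\psi-\phi_0\in H_0$ and $\psi\to\phi_0$ in $H$ as $\lambda\to0$.

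For the system with $g=0$, the function $\psi$ is a stationary trajectory with the bounded control $\wt\zeta:=\Delta\psi-\beta^\circ(\psi)-\pi(\psi)$. Let $\psi_n$ be the trajectory of that system with initial datum $\psi$ and control $\zeta_n$, and set $v_n:=B(\psi_n(t_n)-\psi)$. We apply Lemma~\ref{MP} to $\psi_n$ and $\psi$ with $R_n:=\rho_n+\|\wt\zeta\|_\infty$, and let $M(0)\searrow0$. This gives
\[
[v_n]\le(1+\eps)R_n\frac\eps C\bigl(e^{Ct_n/\eps}-1\bigr)\longrightarrow(1+\eps)S .
\]
Since $\eps$ is arbitrary, $\limsup_n[v_n]\le S$.

Next, we repeat the derivation of \eqref{basic} for $\phi_n-\psi_n$. The controls cancel, and only the term $\iO g(\phi_n-\psi_n)$ is added. So, with $c$ independent of $n$ and $\lambda$,
\[
\|\phi^*(t_n)-\psi_n(t_n)\|_H\le c\bigl(\|\phi_0-\psi\|_H+\|g\|_{L^2(0,t_n;H)}\bigr).
\]
As $t_n\to0$, it follows that $\limsup_n\|v_n+B\chi_0\|_H\le c\|\phi_0-\psi\|_H$. Letting $\lambda\to0$ and using the lower semicontinuity of $[\,\cdot\,]$, we conclude that $T_0=[B\chi_0]\le S$.\qed

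\section{The reaching time in the non-viscous case}\label{S6}

Now $\tau=0$, so that $T_0=[\cL\chi_0]<+\infty$. In the time scale $s=\rho t$, the formal limit of the equation for $\chi=\phi-\phi^*$ is $\partial_su\in\Delta\sign u$. We show that $\chi$ follows this flow so closely that \eqref{restart} removes the remaining error in a time $o(1/\rho)$.

\step{The limit flow}
We construct it by the bounded penalization of Lewy and Stampacchia~\cite{LS}.

\begin{lemma}\label{SFD}
There is $u:[0,+\infty)\to H_0$ with $u(0)=\chi_0$ such that, for all $s,s'\ge0$,
\begin{itemize}
\item[(a)] $-\chi_0^-\le u(s)\le\chi_0^+$ a.e. in $\Omega$;
\item[(b)] $u(s)=0$ if and only if $s\ge T_0$;
\item[(c)] $[\cL u(s)-\cL u(s')]\le|s-s'|$;
\item[(d)] $\frac12\|u(s)\|_*^2+\int_0^s\|u\|_1\le\frac12\|\chi_0\|_*^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\simeq$ denote equality if $\cV=V_0$, and equality up to a constant if $\cV=V$. Given $v\in H_0$ and $h>0$, we claim that there is a unique $u=:P_hv\in H_0$ such that
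\begin{equation}\label{res}
\cL(v-u)\simeq hw\quad\text{for some }w\in\sign u,
\end{equation}
and that $-v^-\le u\le v^+$. Uniqueness follows by testing the difference of two such relations by the difference of the solutions.

For existence, put $\gamma_n(r):=\min\{1,(1+n(r-1))^+\}$ and $G_n(r):=v^+\gamma_n(r)-v^-\gamma_n(-r)$. We have $G_n(r)\ge v$ for $r\ge1$ and $G_n(r)\le v$ for $r\le-1$. Hence truncation at $\pm1$ does not increase the convex functional
\[
w\mapsto\frac h2\|\nabla w\|_H^2+\iO\int_0^w(G_n(r)-v)\,dr ,
\]
which therefore has a minimizer $w_n$ on $\cV$ with $|w_n|\le1$. The function $u_n:=G_n(w_n)$ satisfies $-v^-\le u_n\le v^+$ and $u_n-h\Delta w_n=v$ in $\cV^*$. Along a subsequence, $u_n\to u$ weakly in $H$, and $w_n\to w$ weakly in $\cV$ and a.e. On $\{w<1\}$ we have $v^+\gamma_n(w_n)\to0$, so $u\le0$ there. Likewise $u\ge0$ on $\{w>-1\}$. Thus $w\in\sign u$, and the claim is proved.

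We set $u(s):=P_s\chi_0$ for $s>0$. Then (a) holds, and (b) is immediate from~\eqref{res}. The bounds $-v^-\le P_hv\le v^+$ imply $\sign v\subset\sign P_hv$ a.e. Adding the relations \eqref{res} for $P_s\chi_0$ and $P_hP_s\chi_0$, we therefore find by uniqueness that $u(s+h)=P_hu(s)$. This gives (c) and shows that $\|u(\cdot)\|_1$ is nonincreasing. Testing \eqref{res} by $u(s+h)$ also gives
\[
h\|u(s+h)\|_1\le\tfrac12\|u(s)\|_*^2-\tfrac12\|u(s+h)\|_*^2 .
\]
Summing over a partition and letting its mesh tend to zero, we obtain~(d).
\end{proof}

\step{An estimate for the resolvent}
We claim that
\begin{equation}\label{L1}
\|J_\theta v-v\|_1\le c\,\theta^{5/12}\|v\|_V\quad\text{for }v\in V\text{ and }\theta\in(0,1].
\end{equation}
For the Neumann resolvent $J^N$ this follows from $\|J^Nv-v\|_H\le\theta^{1/2}\|\nabla v\|_H$. For the Dirichlet resolvent $J^D$ we may assume that $v\ge0$, so that $0\le J^Dv\le J^Nv$. With $y:=1-J^D1$, which takes values in $[0,1]$, we have
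\[
\|J^Nv-J^Dv\|_1=\iO vy\le\|v\|_6\Bigl(\iO y\Bigr)^{5/6}.
\]
The function $y$ solves $y-\theta\Delta y=0$ with $y=1$ on $\Gamma$. Testing by $y-1$ gives $\iO y=\iO(y^2+\theta|\nabla y|^2)$, and $y$ minimizes the last integral for its boundary values. Comparison with $(1-\theta^{-1/2}\dist(\cdot,\Gamma))^+$ yields $\iO y\le c\,\theta^{1/2}$, and \eqref{L1} follows.

\step{The comparison argument}
Let $\rho\ge\max\{1,T_0/T\}$ and $t\in[0,T_0/\rho]$. We write $s=\rho t$, and a prime denotes $d/ds$. The constants $c$ do not depend on $\rho$ or on $\theta\in(0,1]$. With $J:=J_\theta$, we define
\[
a(s):=\phi^*(0)+u(s),\qquad\psi(t):=Ja(\rho t),\qquad e:=\phi-\psi,\qquad b(t):=J\phi^*(0)-\phi^*(t).
\]
Then $e=\chi-b-Ju$, and each of these functions takes values in~$H_0$.

We have $\phi^*(0)\in V$, and $\hb(\phi^*(0))\in L^1(\Omega)$ by \eqref{H5} and \cite[Lemme~3.3]{Br}. By (a), the function $a(s)$ lies between $\phi^*(0)$ and $\phi_0$. So \eqref{jen}, \eqref{spec}, \eqref{L1} and $\phi^*\in H^1(0,T;H)$ give
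\begin{equation}\label{psi}
\|a\|_H+\|\psi\|_H+\iO\hb(\psi)\le c,\quad\|\nabla\psi\|_H^2\le\frac c\theta,\quad\|b\|_1\le c(\theta^{5/12}+\rho^{-1/2}).
\end{equation}
By (c), the map $\cL u$ is Lipschitz continuous with values in $H$, and $p:=-(\cL u)'$ satisfies $[p]\le1$ a.e. Hence $Ju=\theta^{-1}(I-J)\cL u$ is Lipschitz continuous too, $\cL(Ju)'=-Jp$ and $[Jp]\le1$. Testing \eqref{P2} by $e$, we get
\[
\frac12\frac d{dt}\|e\|_*^2=-\iO\nabla\phi\cdot\nabla e-\iO\xi e+\iO(g-\pi(\phi))e+\iO(\rho Jp-\zeta)e .
\]
We have $-\iO\nabla\phi\cdot\nabla e\le-\frac12\|\nabla e\|_H^2+\frac12\|\nabla\psi\|_H^2$ and, by convexity, $-\iO\xi e\le\iO\hb(\psi)$. The third term is at most $c(1+\|e\|_H^2)$. By \eqref{psi} and \eqref{ehr}, the sum of these three terms is at most $c/\theta+c\|e\|_*^2$.

In the last term we insert $e=\chi-b-Ju$. Since $\zeta\chi=\rho|\chi|$ and $[Jp]\le1$,
\begin{align*}
\iO(\rho Jp-\zeta)\chi&\le0,\qquad\quad -\iO(\rho Jp-\zeta)b\le2\rho\|b\|_1,\\
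-\iO(\rho Jp-\zeta)Ju&\le\rho\Bigl(\|u\|_1+\frac12\bigl(\|Ju\|_*^2\bigr)'\Bigr).
\end{align*}
By (d) and \eqref{spec}, the integral over $(0,t)$ of the last right-hand side is at most
\[
\tfrac12\bigl(\|\chi_0\|_*^2-\|J\chi_0\|_*^2\bigr)-\tfrac12\bigl(\|u(s)\|_*^2-\|Ju(s)\|_*^2\bigr)\le\theta\|\chi_0\|_H^2 .
\]
Moreover, $\|e(0)\|_*^2=\|\phi_0-J\phi_0\|_*^2\le c\,\theta$. Since $t\le T_0/\rho$, the Gronwall lemma yields
\[
\|e(t)\|_*^2\le c\Bigl(\theta^{5/12}+\rho^{-1/2}+\frac1{\rho\theta}\Bigr).
\]
Finally, $\chi(t)-u(s)=e(t)+(Ja(s)-a(s))+(\phi^*(0)-\phi^*(t))$. The last two terms have $\|\cdot\|_*$-norm at most $c\,\theta^{1/2}$ and $c\rho^{-1/2}$, respectively. The choice $\theta:=\rho^{-5/7}$ gives
\begin{equation}\label{rate}
\sup_{0\le s\le T_0}\|\chi(s/\rho)-u(s)\|_*\le c\,\rho^{-1/7}.
\end{equation}

\step{Conclusion}
If $s<T_0$, then $u(s)\ne0$ by (b), so $\chi(s/\rho)\ne0$ for large~$\rho$. By Theorem~\ref{WP}, this implies $T^*(\rho)>s/\rho$. Hence $\liminf\rho\,T^*(\rho)\ge T_0$.

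On the other hand, $u(T_0)=0$, so that $\|\chi(T_0/\rho)\|_*\le c\rho^{-1/7}$ by~\eqref{rate}. For large $\rho$ we apply \eqref{restart} with $t_0=T_0/\rho$ and $\alpha=8/9$, and obtain
\[
T^*(\rho)\le\frac{T_0}\rho+c\,\bigl(\rho^{-8/7}\bigr)^{8/9}=\frac{T_0}\rho+c\,\rho^{-64/63}.
\]
This completes the proof of Theorem~\ref{RT}.\qed

\end{document}
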